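\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremtemplate}{Theorem Template}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Short Proofs of the Inverse Function Theorem]
{Short Proofs of the Distribution Inequality and Inverse Function
Theorem in Arithmetic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two inverse function theorems of Matsuzawa
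and Silverman, and of their distribution inequality, in full
generality. The version that is uniform in the absolute value comes
from the norm of one linear form. The version over a complete field
comes from one contraction mapping, which serves for archimedean and
non-archimedean fields alike. Both proofs yield slightly stronger
statements.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns quantitative inverse function theorems for a
morphism $\f\colon W\to V$ of quasi-projective varieties. Write
$\delta$ for minus the logarithm of the distance between two points,
and $\lambda_E$ for minus the logarithm of the distance to a
subscheme~$E$ that measures the ramification of~$\f$. Up to constants
and boundary terms, the theorems read as follows.

\begin{theoremtemplate}[Inversion with exponents $(n,m)$]
If $\delta_V(\f(P),q)\ge n\lambda_E(P)$, then exactly one point~$Q$ of
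the fiber $\f^{-1}(q)$ satisfies
\[
\delta_W(P,Q)\ge\delta_V(\f(P),q)-m\lambda_E(P).
\]
\end{theoremtemplate}

The plan of deducing such a result from a distribution relation and a
separation estimate is due to Silverman~\cite{Sil}. Matsuzawa and
Silverman~\cite{MS} corrected the distribution relation to an
inequality and proved two inverse function theorems. Version~I
\cite[Theorem~5.12]{MS} applies to finite flat maps of degree~$d$, has
exponents $(d,d-1)$, and is uniform in the absolute value. Its proof
orders the fibers of~$\f$ by means of the Hilbert--Chow morphism, and
then compares subschemes of a fiber product that may be reducible and
non-reduced. Version~II \cite[Theorem~7.1]{MS} applies to smooth
varieties over a complete field and has exponents~$(2,1)$. Its proof
runs two different Newton iterations in \'etale coordinates. In the
non-archimedean one, each iterate is lifted back to~$W$ using
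Version~I, Krasner's lemma, and the structure theorem for \'etale maps.
We know of no other proofs in this generality.

Our aims are the following.
\begin{itemize}
\item
Obtain the distribution inequality from the Cayley--Hamilton theorem
and the lemmas of Gauss and Gelfond. See
Section~\ref{section:distribution}.
\item
Deduce Version~I in a few lines, by applying the separation estimate
to points that need not lie in the same fiber. See
Sections~\ref{section:separation} and~\ref{section:versionI}.
\item
Prove Version~II, independently of Version~I, by presenting~$W$ locally
as $n$ equations in $n$ unknowns over~$V$. These can be solved
in~$K^n$, so nothing has to be lifted. The Fitting ideal
of~$\Omega_{W/V}$ used in~\cite{MS} may then be replaced by the
annihilator. See Section~\ref{section:versionII}.
\end{itemize}

No result of~\cite{MS} is assumed, but we borrow from it the
containment of ideals in Section~\ref{section:separation} and the way
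that separation gives uniqueness. The other ingredients are classical.
The norm in Section~\ref{section:distribution} is in essence the Chow
form of a fiber, and estimating distances to a zero-cycle through its
Chow form is familiar from transcendence theory; see for
example~\cite{Phi}. Lemma~\ref{lemma:contraction} is the textbook
contraction proof of the implicit function theorem, with the constants
recorded. For non-archimedean fields it is a form of Hensel's
lemma~\cite{Con,Fis}, where the gain from using the Jacobian matrix
instead of its determinant is known~\cite{Fis}.

\section{Notation and Conventions}

\begin{itemize}
\item
The field~$K$ carries a set~$M_K$ of absolute values, as in~\cite{MS}.
Only finitely many are archimedean, and the product formula plays no
role. We allow the case that~$K$ is complete and~$M_K$ is its one
absolute value. The set of extensions to~$\Kbar$ is~$M(\Kbar)$.
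\item
By an \emph{$M_K$-constant} we mean a finitely supported function
$\gamma\colon M_K\to\mathbb{R}_{\ge0}$, pulled back to~$M(\Kbar)$. In
particular, it is bounded. We write $f\ll g$ if $f\le Cg+\gamma$ for
some real $C>0$ and some $M_K$-constant~$\gamma$.
\item
The norm $\|\cdot\|$ of a vector or polynomial is the largest absolute
value of a coefficient. For a matrix it is the associated operator
norm. We usually suppress the argument $v\in M(\Kbar)$.
\end{itemize}

\subsection{Local heights and distance functions}

Let~$X$ be a quasi-projective variety with projective
closure~$\overline X$. A \emph{boundary function}
$\lambda_{\partial X}$ is a local height for a subscheme
of~$\overline X$ with support $\overline X\smallsetminus X$. After a
change bounded by an $M_K$-constant, we always take
$\lambda_{\partial X}\ge0$. For functions $f,g$ from a subset of
$X(\Kbar)\times M(\Kbar)$ to $\mathbb{R}\cup\{\infty\}$, we say that
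\[
f\lesssim g\ \text{ on }X
\qquad\text{if}\qquad
f\le g+C\lambda_{\partial X}+\gamma
\]
for some $C>0$ and some $M_K$-constant~$\gamma$. We write $f\approx g$
if $f\lesssim g$ and $g\lesssim f$.

A closed subscheme $Y\subset X$ has a local height~$\lambda_Y$, which
is well defined up to~$\approx$ and infinite exactly on~$Y$. The
\emph{arithmetic distance}~$\delta_X$ is the local height of the
diagonal $\Delta_X\subset X\times X$. We use only the following formal
properties, which are also the starting point of~\cite{MS}.
See~\cite{Sil}, or~\cite{Mat} for a detailed account. Here
$\psi\colon X'\to X$ denotes a morphism.
\begin{itemize}
\item[(H1)]
Any two boundary functions on~$X$ are $\ll$ one another. The sum of
boundary functions on the factors is one on a product. We have
$\lambda_{\partial X}\circ\psi\ll\lambda_{\partial X'}$, and if~$\psi$
is proper, then also
$\lambda_{\partial X'}\ll\lambda_{\partial X}\circ\psi$.
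\item[(H2)]
If $Y\subset Y'$, then
$0\approx\lambda_\emptyset\lesssim\lambda_Y\lesssim\lambda_{Y'}$. With
$Y\cap Y'$ and $Y+Y'$ defined by the sum and the product of the ideals,
any $Y,Y'$ satisfy
\begin{gather*}
\lambda_{Y\cap Y'}\approx\min\{\lambda_Y,\lambda_{Y'}\},\qquad
\lambda_{Y+Y'}\approx\lambda_Y+\lambda_{Y'},\\
\lambda_{\psi^{-1}Y}\approx\lambda_Y\circ\psi .
\end{gather*}
If the ideal of~$Y$ on an affine open set~$U$ is $(f_1,\dots,f_r)$,
then $\lambda_Y\approx-\log\max_i|f_i|$ on~$U$.
\item[(H3)]
We have $\delta_X(x,y)\approx\delta_X(y,x)$, and
\begin{align*}
\min\{\delta_X(x,y),\delta_X(y,z)\}&\lesssim\delta_X(x,z)
  &&\text{on }X^3,\\
\min\{\delta_X(x,y),\lambda_Y(y)\}&\lesssim\lambda_Y(x)
  &&\text{on }X^2.
\end{align*}
\end{itemize}

All of our reductions to affine varieties rest on the next lemma.

\begin{lemma}\label{lemma:local}
Let $U_1,\dots,U_k$ be an open cover of~$X$, and put
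$\lambda_{\partial U_i}=\infty$ outside~$U_i$. Then
$\min_i\lambda_{\partial U_i}\ll\lambda_{\partial X}$. Consequently, a
relation $f\lesssim g$ that holds on each~$U_i$ holds on~$X$.
\end{lemma}

\begin{proof}
We may take $\lambda_{\partial U_i}=\lambda_{Z_i}$, where
$Z_i=\overline X\smallsetminus U_i$. Then $\min_i\lambda_{Z_i}$ is a
local height for $\bigcap_iZ_i$, and hence is a boundary function
for~$X$. For the last assertion, use at each $(x,v)$ an index that
attains the minimum.
\end{proof}

\subsection{Bounded sets}\label{section:bounded}

Let~$K$ be complete. A set of $K$-points of an affine variety~$U$ is
\emph{affine bounded} if each regular function on~$U$ is bounded on it.
This says that~$\lambda_{\partial U}$ is bounded on the set, because
$\log\max\{1,\|x\|\}$ is a boundary function for a closed subvariety
of~$\Aff^n$. A subset of~$X(K)$ is \emph{bounded} if it is a finite
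union of affine bounded subsets of affine open sets. By~(H1), the
function~$\lambda_{\partial X}$ is bounded on a bounded set.
Lemma~\ref{lemma:local} then shows that for \emph{any} finite affine
open cover of~$X$, a bounded set is a union of affine bounded subsets,
one in each member of the cover.

\section{Norms, separation, and the inverse function theorem}

Throughout this section, $\f\colon W\to V$ is a generically \'etale
morphism of geometrically integral quasi-projective varieties over~$K$.

\subsection{The distribution inequality}\label{section:distribution}

Suppose that~$\f$ is finite and flat of degree~$d$. For $Q\in W(\Kbar)$
above $q\in V(\Kbar)$, let~$e_\f(Q)$ be the $\Kbar$-dimension of the
local ring at~$Q$ of the fiber over~$q$. These numbers add up to~$d$ on
each fiber.

\begin{theorem}[Distribution inequality]\label{theorem:distribution}
If~$\f$ is finite and flat, then
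\begin{equation}\label{eqn:distribution}
\delta_V(\f(P),q)\lesssim\sum_{\f(Q)=q}e_\f(Q)\,\delta_W(P,Q)
\qquad\text{on }W\times V.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma=(\f\times\id)^{-1}\Delta_V\subset W\times V$ be the graph
of~$\f$, so that $\delta_V(\f(P),q)\approx\lambda_\Gamma(P,q)$. The map
\[
\pi=\id\times\f\colon W\times W\longrightarrow W\times V
\]
is finite and flat, and it carries~$\Delta_W$ isomorphically
onto~$\Gamma$. By Lemma~\ref{lemma:local}, it suffices to
prove~\eqref{eqn:distribution} on an affine open set $U=\Spec R$ for
which $\pi^{-1}U=\Spec S$ with~$S$ free over~$R$. Let
$I=(t_1,\dots,t_n)\subset S$ and $J\subset R$ be the ideals
of~$\Delta_W$ and~$\Gamma$. Then $R/J\to S/I$ is an isomorphism, so
$I\cap R=J$.

Take indeterminates $u=(u_1,\dots,u_n)$, and let $N\in R[u]$ be the
determinant of multiplication by $t=\sum t_iu_i$ on~$S[u]$. By the
Cayley--Hamilton theorem, $t$ divides~$N$ in~$S[u]$. The coefficients
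of~$N$ therefore lie in $I\cap R=J$. If $N_{P,q}\in\Kbar[u]$ is obtained
by evaluating them at~$(P,q)$, then~(H2) gives
\begin{equation}\label{eqn:norm}
\lambda_\Gamma(P,q)\lesssim-\log\|N_{P,q}\|\qquad\text{on }U.
\end{equation}

The fiber of~$S$ at~$(P,q)$ is a product of local $\Kbar$-algebras, one
of dimension~$e_\f(Q)$ for each~$Q$ above~$q$. In a basis of such a
factor adapted to the powers of its maximal ideal, each~$t_i$ acts by a
triangular matrix with diagonal entries~$t_i(P,Q)$. Hence
\[
N_{P,q}=\prod_{\f(Q)=q}\Bigl(\sum_i t_i(P,Q)u_i\Bigr)^{e_\f(Q)}.
\]
The norm of a product of~$d$ linear forms is the product of their
norms if~$v$ is non-archimedean (Gauss), and is so up to a bounded
factor if~$v$ is archimedean (Gelfond, or compactness of the unit
sphere in~$\mathbb{C}^n$); see \cite[\S1.6]{BG}. Thus, on~$U$,
\begin{align*}
-\log\|N_{P,q}\|
&\approx-\sum_{\f(Q)=q}e_\f(Q)\log\max_i|t_i(P,Q)|\\
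&\approx\sum_{\f(Q)=q}e_\f(Q)\,\delta_W(P,Q).
\end{align*}
The last step is~(H2) on~$\pi^{-1}U$, whose boundary function is
$\ll\lambda_{\partial U}\circ\pi$ because~$\pi$ is proper. Together
with~\eqref{eqn:norm}, this proves the theorem.
\end{proof}

\subsection{The separation inequality}\label{section:separation}

Let $E\subsetneq W$ be any closed subscheme whose ideal~$\Ical_E$
annihilates~$\Omega_{W/V}$. The smallest choice is the
subscheme~$A(\f)$ defined by the full annihilator. Another is the
subscheme defined by $\Fit_0(\Omega_{W/V})$.

\begin{proposition}[Separation]\label{prop:separation}\leavevmode
\begin{itemize}
\item[\textup{(a)}]
On $W^2$ we have
\[
\min\bigl\{\delta_V(\f(P),\f(Q)),\,2\delta_W(P,Q)\bigr\}
\lesssim\lambda_E(P)+\delta_W(P,Q).
\]
\item[\textup{(b)}]
On $W^3$, the triples with $Q\ne Q'$ and $\f(Q)=\f(Q')$ satisfy
\[
\min\bigl\{\delta_W(P,Q),\,\delta_W(P,Q')\bigr\}\lesssim\lambda_E(P).
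\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let~$\Ical$ and~$\Jcal$ be the ideals in $W\times W$ of~$\Delta_W$
and of $W\times_VW=(\f\times\f)^{-1}\Delta_V$. By definition,
$\Omega_{W/V}=\Ical/(\Jcal+\Ical^2)$. Hence, as in
\cite[Lemma~5.8]{MS},
\[
(\pr_1^*\Ical_E)\,\Ical\subset\Jcal+\Ical^2,
\]
and~(H2) turns this containment into~(a).

(b) Apply~(a) to $(Q,Q')$. The first entry of the minimum is infinite
and $\delta_W(Q,Q')$ is finite, so
$\delta_W(Q,Q')\lesssim\lambda_E(Q)$. Let~$m$ be the minimum in~(b).
The first inequality in~(H3) gives $m\lesssim\lambda_E(Q)$, and the
second then gives
$m\lesssim\min\{\delta_W(P,Q),\lambda_E(Q)\}\lesssim\lambda_E(P)$.
\end{proof}

If~$\f$ is finite and $Q,Q'$ lie above~$q$, then by~(H1) the boundary
terms in both parts are $\ll\lambda_{\partial(W\times V)}(P,q)$. We use
this without further mention.

\begin{remark}
Although we do not need it, we also recover
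\cite[Theorem~5.2(2)]{MS}: the two sides of~\eqref{eqn:distribution}
are~$\approx$ if~$W$ is a smooth curve or if~$\f$ is \'etale.

For a smooth curve, the ideal~$I$ is invertible. It becomes principal
in the semilocal ring $S\otimes_RR_{\mathfrak p}$ for each
prime~$\mathfrak p$ of~$R$, so we may choose the sets~$U$ so that
$n=1$. The one coefficient of~$N$ is then the determinant of the
presentation $S\xrightarrow{t_1}S\to R/J\to0$. It generates
$\Fit_0(R/J)=J$, so~\eqref{eqn:norm} holds with~$\approx$.

For an \'etale map, all multiplicities are~$1$ and we may take
$E=\emptyset$. By Proposition~\ref{prop:separation}(b), every term of
the sum in~\eqref{eqn:distribution} except a largest one
is~$\lesssim0$. That term is $\lesssim\delta_V(\f(P),q)$, since
$\Delta_W\subset(\f\times\f)^{-1}\Delta_V$.
\end{remark}

\subsection{The inverse function theorem: Version I}
\label{section:versionI}

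The following result contains \cite[Theorem~5.12]{MS}, where existence
is stated under a hypothesis of the form~\eqref{eqn:hypI}, with~$C_2$
an $M_K$-constant.

\begin{theorem}[Version I]\label{theorem:I}
Let $\f\colon W\to V$ be a generically \'etale finite flat morphism of
degree~$d$ between geometrically integral quasi-projective varieties
over~$K$. Fix $\delta_W$, $\delta_V$, $\lambda_{A(\f)}$,
and~$\lambda_\partial=\lambda_{\partial(W\times V)}$.
\begin{itemize}
\item[\textup{(a)}]
There are a real number $C_3>0$ and an $M_K$-constant~$C_4$ such that
for every $(P,q,v)\in W(\Kbar)\times V(\Kbar)\times M(\Kbar)$, some
$Q\in W(\Kbar)$ satisfies $\f(Q)=q$ and
\begin{multline*}
\delta_V(\f(P),q;v)\le\delta_W(P,Q;v)+(d-1)\lambda_{A(\f)}(P;v)\\
+C_3\lambda_\partial(P,q;v)+C_4(v).
\end{multline*}
\item[\textup{(b)}]
For any such $C_3,C_4$, there are real numbers $C_1,C_2>0$ such
that~$Q$ is unique whenever $P\notin A(\f)$ and
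\begin{equation}\label{eqn:hypI}
\delta_V(\f(P),q;v)\ge
d\lambda_{A(\f)}(P;v)+C_1\lambda_\partial(P,q;v)+C_2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $q=\f(P)$, take $Q=P$. Otherwise choose~$Q$ above~$q$ with
$\delta_W(P,Q)$ maximal, and put
\[
r=\delta_W(P,Q)<\infty,\qquad s=\delta_V(\f(P),q),\qquad
\ell=\lambda_{A(\f)}(P).
\]
Theorem~\ref{theorem:distribution},
Proposition~\ref{prop:separation}(a), and~(H2) give
\[
s\le dr+\eta,\qquad \min\{s,2r\}\le r+\ell+\eta,\qquad \ell+\eta\ge0,
\]
where $\eta=C\lambda_\partial(P,q)+\gamma(v)$ for fixed~$C$
and~$\gamma$. If $d=1$, the first inequality is the assertion, so let
$d\ge2$. If $s\le2r$, then
\[
s\le r+\ell+\eta\le r+(d-1)(\ell+\eta).
\]
If $s>2r$, then $r\le\ell+\eta$, and so
\[
s\le dr+\eta\le r+(d-1)(\ell+\eta)+\eta .
\]
In both cases $s\le r+(d-1)\ell+d\eta$, as required.

(b) Under~\eqref{eqn:hypI}, every~$Q$ as in~(a) has
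\[
\delta_W(P,Q)\ge
\lambda_{A(\f)}(P)+(C_1-C_3)\lambda_\partial(P,q)+C_2-C_4(v).
\]
Here $\lambda_{A(\f)}(P)$ is finite, and $M_K$-constants are bounded.
For large~$C_1$ and~$C_2$, two such points would therefore contradict
Proposition~\ref{prop:separation}(b).
\end{proof}

\begin{remark}
In the case $s>2r$ we have $s\le d\ell+(d+1)\eta$, which the hypotheses
of~(b) exclude when~$C_1$ and~$C_2$ are large. Under those hypotheses
we thus get $s\le r+\ell+\eta$, that is, exponents~$(d,1)$.
\end{remark}

\section{The inverse function theorem: Version II}
\label{section:versionII}

In this section~$K$ is a complete field, archimedean or not. Taking~$E$
to be defined by $\Fit_0(\Omega_{W/V})$ in the next result gives
\cite[Theorem~7.1]{MS}.

\begin{theorem}[Version II]\label{theorem:II}
Let $\f\colon W\to V$ be a generically finite, generically \'etale
morphism of smooth quasi-projective varieties over~$K$, and let
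$E\subsetneq W$ be a closed subscheme whose ideal
annihilates~$\Omega_{W/V}$. Fix $\delta_W$, $\delta_V$, $\lambda_E$,
$\lambda_{\partial V}$, and a bounded set $B\subset W(K)$. There exist
$C_1,\dots,C_4>0$ and a bounded set~$\widetilde B$ with
$B\subset\widetilde B\subset W(K)$ having the following property. If
$P\in B$ is not in~$E$ and $q\in V(K)$ satisfies
\begin{equation}\label{eqn:hypII}
\delta_V(\f(P),q)\ge2\lambda_E(P)+C_1\lambda_{\partial V}(q)+C_2,
\end{equation}
then exactly one $Q\in\widetilde B$ satisfies $\f(Q)=q$ and
\begin{equation}\label{eqn:conclII}
\delta_W(P,Q)\ge
\delta_V(\f(P),q)-\lambda_E(P)-C_3\lambda_{\partial V}(q)-C_4 .
\end{equation}
\end{theorem}

\begin{remark}
The choice $E=A(\f)$ can be strictly better. For the self-map
$(x_1,x_1x_2,\dots,x_1x_n)$ of~$\Aff^n$ with $n\ge3$, the annihilator
of~$\Omega_{W/V}$ is~$(x_1)$, while its Fitting ideal is~$(x_1^{n-1})$.
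\end{remark}

The only analysis in the proof is the following lemma.

\begin{lemma}\label{lemma:contraction}
Let $F\colon K^m\times K^n\to K^n$ be a polynomial map in the
variables~$(y,x)$, let $L=\partial F/\partial x$, and let $b>0$. There
is a $C\ge1$ with the following property. Suppose that $F(y_0,x_0)=0$,
that $\|(y_0,x_0)\|\le b$, and that $L_0=L(y_0,x_0)$ is invertible. If
\[
\mu\ge\max\{1,\|L_0^{-1}\|\}
\qquad\text{and}\qquad
\epsilon:=\|y-y_0\|\le(2C\mu)^{-2},
\]
then some $x\in K^n$ satisfies $F(y,x)=0$ and
\[
\|(y,x)-(y_0,x_0)\|\le2C\mu\epsilon\le1 .
\]
\end{lemma}

\begin{proof}
Write $F(y,x)-F(y,x')=G(y,x,x')(x-x')$, where~$G$ is a polynomial
matrix with $G(y,x,x)=L(y,x)$. Let $C\ge1$ be a Lipschitz constant
for~$F$ and~$G$ on arguments of norm at most~$b+1$. Put
$\rho=2C\mu\epsilon$, so that $\epsilon\le\rho\le(2C\mu)^{-1}\le1$. On
the ball $\|x-x_0\|\le\rho$, the map
\[
T(x)=x-L_0^{-1}F(y,x)
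\]
satisfies $\|T(x_0)-x_0\|\le\mu C\epsilon=\rho/2$ and
\begin{align*}
\|T(x)-T(x')\|
&=\bigl\|L_0^{-1}\bigl(L_0-G(y,x,x')\bigr)(x-x')\bigr\|\\
&\le\mu C\rho\,\|x-x'\|\le\tfrac12\|x-x'\|.
\end{align*}
So~$T$ is a contraction of this complete ball into itself. Its fixed
point is the desired~$x$.
\end{proof}

In proving Theorem~\ref{theorem:II} we may assume that
$B\ne\emptyset$. Then the smooth varieties~$W$ and~$V$ have
$K$-points, so they are geometrically integral.

\begin{proof}[Proof of uniqueness in Theorem~\ref{theorem:II}]
Let $\widetilde B\supset B$ be any bounded set, and let $C_3,C_4$ be
arbitrary. If $C_1\ge C_3$, then~\eqref{eqn:hypII}
and~\eqref{eqn:conclII} give
\[
\delta_W(P,Q)\ge\lambda_E(P)+C_2-C_4 .
\]
The boundary function of~$W^3$ is bounded on~$\widetilde B^3$. So for
large~$C_2$, Proposition~\ref{prop:separation}(b) allows at most one
such $Q\in\widetilde B$ above~$q$.
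\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{theorem:II}]
Existence is unaffected by increasing~$C_1$ and~$C_2$, so it can be
combined with uniqueness afterwards. Below, $O(1)$ denotes a quantity
bounded independently of $P$, $q$, and $C_1,\dots,C_4$.

\smallskip\noindent\textbf{Step 1: Equations for $W$.}
Each point of~$W$ has an affine neighborhood that maps into an affine
open set $V'\subset V$, and hence embeds over~$V'$ as a closed
subvariety of some $V'\times\Aff^k$. Both varieties are smooth and
$\dim W=\dim V$, so the ideal of this subvariety is generated by~$k$
elements once we invert a function~$g$ that is nonzero at the point.
Adjoining the variable~$x_{k+1}$ and the equation $gx_{k+1}=1$, we get
an affine neighborhood~$W'$ with
\[
\Ocal(W')=\Ocal(V')[x_1,\dots,x_n]/(F_1,\dots,F_n),\qquad n=k+1.
\]
Finitely many such~$W'$ cover~$W$. By Section~\ref{section:bounded}, we
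may assume that~$B$ is affine bounded in one of them; at the end we
take the largest constants and the union of the sets~$\widetilde B$.

Choose a closed embedding $V'\subset\Aff^m$ with coordinates~$y$, and
lift the~$F_i$ to~$K[y,x]$. Then
\[
W'(K)=\{(y,x)\in V'(K)\times K^n:F(y,x)=0\},\qquad\f(y,x)=y.
\]

\smallskip\noindent\textbf{Step 2: The Jacobian matrix.}
The module~$\Omega_{W'/V'}$ is the quotient of~$\Ocal(W')^n$ by the
rows of $L=\partial F/\partial x$. Let $a_1,\dots,a_r$ generate the
ideal of~$E$ on~$W'$. Each~$a_i$ kills this quotient, so
$M_iL=a_i\cdot\id$ for some matrix~$M_i$ over~$\Ocal(W')$. On~$B$,
the~$M_i$ and the~$a_i$ are bounded, and
$\lambda_E=-\log\max_i|a_i|+O(1)$. In particular,~$\lambda_E$ is bounded
below on~$B$. For $P\in B$ not in~$E$, choosing~$i$ with~$|a_i(P)|$
maximal gives $L(P)^{-1}=M_i(P)/a_i(P)$, and hence
\begin{equation}\label{eqn:mu}
\mu:=\max\{1,\|L(P)^{-1}\|\}\le e^{\lambda_E(P)+O(1)}.
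\end{equation}

\smallskip\noindent\textbf{Step 3: The point $q$ lies in $V'$.}
Let~$\overline V$ be a projective closure of~$V$, and let
$Z=\overline V\smallsetminus V'$. Then~$\lambda_Z$ is a boundary
function for~$V'$. Both~$\lambda_Z$ and~$\lambda_{\partial V}$ are
bounded on the affine bounded set~$\f(B)$. Since
$\delta_{\overline V}\approx\delta_V$ on $V\times V$, for large~$C_1$
the hypothesis~\eqref{eqn:hypII} implies
\[
\delta_{\overline V}(\f(P),q)\ge C_2-O(1).
\]
On the other hand, (H3) on~$\overline V$ gives
\[
\min\{\delta_{\overline V}(\f(P),q),\,\lambda_Z(q)\}
\le\lambda_Z(\f(P))+O(1)\le O(1).
\]
For large~$C_2$ it follows that $\lambda_Z(q)\le O(1)$. Thus~$q$ lies
in a fixed affine bounded subset of~$V'(K)$. Differences of coordinates
generate the ideal of the diagonal, so~(H2) yields
\begin{equation}\label{eqn:epsilon}
\epsilon:=\|q-\f(P)\|=e^{-\delta_V(\f(P),q)+O(1)}.
\end{equation}

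\smallskip\noindent\textbf{Step 4: Solving the equations.}
By \eqref{eqn:hypII}, \eqref{eqn:mu}, and~\eqref{eqn:epsilon}, we have
$\mu^2\epsilon\le e^{-C_2+O(1)}$. So for large~$C_2$,
Lemma~\ref{lemma:contraction} applies with $(y_0,x_0)=P$ and $y=q$. It
gives a point $Q=(q,x)\in W'(K)$ with
$\|Q-P\|\le2C\mu\epsilon\le1$. Let~$\widetilde B$ be the affine bounded
set of points of~$W'(K)$ within distance~$1$ of~$B$. Then
$Q\in\widetilde B$ and $\f(Q)=q$, and~(H2), \eqref{eqn:mu},
and~\eqref{eqn:epsilon} give
\[
\delta_W(P,Q)=-\log\|Q-P\|+O(1)
\ge\delta_V(\f(P),q)-\lambda_E(P)-O(1).
\]
This is~\eqref{eqn:conclII}, for a suitable~$C_4$ and any $C_3>0$.
\end{proof}

\end{document}
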